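\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\go}{\mathfrak{o}}
\newcommand{\calN}{\mathcal{N}_\kappa}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\pka}{\partial_\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Sublinearly Morse boundaries depend on the sublinear function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a virtually compact special group whose $\kappa$-Morse boundary is totally disconnected if and only if $\kappa$ fails to dominate $\sqrt t$. Its Morse boundary is homeomorphic to that of $\Z^2*\Z$, so sublinearly Morse boundaries distinguish groups which the Morse boundary does not. We also show that $\log t$ and every rational power $t^\alpha$ with $0<\alpha<1$ occur as such thresholds for finitely presented groups. For $\alpha\geq 1/2$, the components which appear at the threshold can be spheres of any dimension.
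\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main Results}

A finitely generated group $G$ has a $\kappa$-Morse boundary $\pka G$ for each sublinear function $\kappa$. These spaces, introduced by Qing, Rafi and Tiozzo \cite{QR,QRT}, are metrizable quasi-isometry invariants, and they grow with $\kappa$. For $\kappa=1$ their points are those of the Morse boundary. The reason for allowing larger $\kappa$ is measure theoretic: in many groups, a typical direction is sublinearly Morse without being Morse.

It is natural to ask whether the additional directions also give better invariants. Can $\pka G$ tell apart two groups with the same Morse boundary? Can its connectedness or its dimension depend on $\kappa$? For cubulated groups with a factor system, Incerti-Medici and Zalloum \cite{IMZ} showed that all the $\pka G$ inject continuously into the Gromov boundary of a single hyperbolic graph $\Gamma$. One might therefore expect them to look alike. We show that they need not, even for virtually special groups.

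\begin{theorem}\label{thm:main}
There is a group $G$ acting geometrically and virtually specially on a CAT(0) cube complex $X$ such that the following holds for every sublinear function $\kappa$.
\begin{enumerate}
\item If $\sqrt t=O(\kappa(t))$, then $\pka G$ contains a compact connected set with more than one point.
\item Otherwise, $\pka G$ is totally disconnected.
\end{enumerate}
Both statements also hold for the cone topology on the set of $\kappa$-Morse rays of $X$.
\end{theorem}

Combined with the work of Charney, Cordes and Sisto \cite{CCS}, this answers the first question.

\begin{corollary}\label{cor:distinguish}
The groups $G$ and $\Z^2*\Z$ have homeomorphic Morse boundaries, but their $\sqrt t$-Morse boundaries are not homeomorphic.
\end{corollary}

It also shows that the graph of \cite{IMZ} can have topology at infinity which Morse rays do not detect.

\begin{corollary}\label{cor:graph}
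The complex $X$ has a factor system and every stable subgroup of $G$ is virtually free, but the well-separation graph $\Gamma$ of $X$ is not a quasi-tree.
\end{corollary}

Our second theorem shows that among finitely presented groups, both the place and the size of the jump can be prescribed.

\begin{theorem}\label{thm:fp}
Let $\kappa_0(t)=\log t$, or let $\kappa_0(t)=t^\alpha$ with $\alpha\in(0,1)$ rational. Let $d=1$ or, if $\kappa_0(t)=t^\alpha$ with $\alpha\geq 1/2$, let $d\geq1$ be arbitrary. There is a finitely presented group $G$ such that the following holds for every sublinear function $\kappa$.
\begin{enumerate}
\item If $\kappa_0=O(\kappa)$, then $\pka G$ contains a $d$-sphere, and each of its components is a point or a $d$-sphere.
\item Otherwise, $\pka G$ is totally disconnected.
\end{enumerate}
\end{theorem}

In particular, for any $0\leq\alpha<\beta<1$ there is a finitely presented group whose $t^\alpha$-Morse and $t^\beta$-Morse boundaries are not homeomorphic.

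\subsection{Sketch of the proof of Theorem \ref{thm:main}}

We need a plane in $X$ which spends unbounded amounts of time in product regions, and which cannot be replaced by one that spends bounded amounts. The steps are as follows.

\begin{enumerate}
\item We construct a cubulated group $L$ whose cube complex contains an infinite \emph{ladder}. The $j$-th rung has length about $j$, and the $j$-th face crosses a product region. This face has diameter about $j$ and lies at distance about $j^2$ from the origin, which accounts for the function $\sqrt t$.

\item The boundary of the ladder lies in an invariant forest, whose edges we call \emph{mirrors}. The faces of ladders generate all relations between mirrors and rungs (Lemma \ref{lem:algebra}). Thus a rung can be continued only into a longer or a shorter one, and no ladder closes up.

\item We obtain $X$ by reflecting in the mirrors. The reflections of one ladder form a plane. Rays in its convex hull cross uniformly separated hyperplanes at intervals $O(\sqrt t)$, so its limit set is a continuum of $\sqrt t$-Morse points (Proposition \ref{prop:uniform}).

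\item By step (2), each mirror can be cut by a separating set which cuts no other mirror and which goes to infinity only along product regions and ladders (Lemma \ref{lem:cut}). If $\kappa$ does not dominate $\sqrt t$, such sets do not accumulate on $\kappa$-Morse points. We assemble them to separate any two such points (Proposition \ref{prop:separate}).
\end{enumerate}

\subsection{History of connectedness in Morse boundaries}

The Morse boundary is due to Charney and Sultan \cite{CS} and to Cordes \cite{Cor}. It is totally disconnected for right-angled Artin groups and graph manifold groups, and in these cases its homeomorphism type is known \cite{CCS}. Fioravanti and Karrer \cite{FK} showed that a splitting over subgroups without Morse directions confines each nontrivial component to a vertex group; see Cordes, Karrer and Ruane \cite{CKR} for Morse hierarchies. Section \ref{sec:descent} adapts the idea of \cite{FK} to sublinear boundaries.

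Less is known about the topology of $\pka G$. For cube complexes, its points were described in terms of hyperplanes by Murray, Qing and Zalloum \cite{MQZ}. The injection of \cite{IMZ} has an analogue for CAT(0) spaces, due to Petyt, Spriano and Zalloum \cite{PSZ}. Pallier and Qing \cite{PQ} used the dimension of $\pka G$ to distinguish two Coxeter groups up to sublinear bilipschitz equivalence, but the circle they use lies in the Morse boundary. We know of no earlier group whose Morse boundary is totally disconnected while some $\pka G$ is not.

Our constructions use the reflection trick of Davis \cite{Dav}, Wise's words without repeated two-letter subwords \cite{Wis}, and Olshanskii's undistorted version of Higman's theorem \cite{Ols}. The infinite list of relations in Lemma \ref{lem:algebra} comes from the kernel of a map to $\Z$, as in the examples of Stallings and Bieri.

\subsection*{Outline of the paper}
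Section \ref{sec:prelim} collects facts about $\kappa$-Morse rays. Section \ref{sec:construction} constructs $X$ and proves virtual specialness. Sections \ref{sec:above} and \ref{sec:below} prove the two parts of Theorem \ref{thm:main} and the corollaries. Section \ref{sec:fp} proves Theorem \ref{thm:fp} and depends only on Section \ref{sec:prelim}. Section \ref{sec:remark} records a question.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sublinearly Morse boundaries}

A \emph{sublinear function} is a concave nondecreasing $\kappa:[0,\infty)\to[1,\infty)$ with $\kappa(t)/t\to0$. Functions such as $\sqrt t$ are modified near $0$ accordingly. We write $\lesssim$ and $\asymp$ for inequality and equality up to multiplicative constants.

Let $X$ be a connected locally finite graph with base vertex $\go$. Put $|x|=d(\go,x)$ and $\kappa(x)=\kappa(|x|)$. We often use that $d(x,y)\lesssim\kappa(x)$ implies $\kappa(x)\asymp\kappa(y)$. A \emph{$q$-quasi-geodesic} is an edge path in which every subpath, from $x$ to $y$ say, has length at most $q\,d(x,y)+q$. Every quasi-geodesic is uniformly close to such a path. For a geodesic ray $\alpha$ from $\go$, let
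\[
\calN(\alpha,m)=\{x: d(x,\alpha)\leq m\kappa(x)\}.
\]
The ray is \emph{$\kappa$-Morse} with \emph{gauge} $m(\cdot)$ if every $q$-quasi-geodesic with endpoints on $\alpha$ lies in $\calN(\alpha,m(q))$.

We recall the following from \cite[Sections 3 and 4]{QRT}. The points of $\pka X$ are the classes of $\kappa$-Morse quasi-geodesic rays from $\go$ under sublinear tracking, and each class contains a geodesic ray. For a ray $\beta$, let $\beta_r$ be its first point of norm $r$ and $\beta|_r$ the segment ending there. If $\alpha$ is $\kappa$-Morse, there is a proper function $m_\alpha$ with this property: given $r$ and a sublinear $\kappa'$, there is $R$ such that every $(\mathsf q,\mathsf Q)$-quasi-geodesic ray $\beta$ with $d(\beta_R,\alpha)\leq\kappa'(R)$ satisfies
\begin{equation}\label{eq:nbhd}
m_\alpha(\mathsf q,\mathsf Q)\leq \frac{r}{2\kappa(r)}\quad\Longrightarrow\quad \beta|_r\subset\calN(\alpha,m_\alpha(\mathsf q,\mathsf Q)).
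\end{equation}
The $r$-th basic neighbourhood of $[\alpha]$ consists of the classes all of whose members satisfy \eqref{eq:nbhd}. The resulting space is metrizable and invariant under quasi-isometries.

We will use a standard consequence of the triangle inequality. If $\eta$ is a $q$-quasi-geodesic and $\bar z\in\eta$ is nearest to $z$, then $[z,\bar z]$ followed by either half of $\eta$ is a $3q$-quasi-geodesic. We call this \emph{redirecting} $\eta$ to $z$.

\begin{lemma}\label{lem:basic}
Let $\alpha,\beta$ be inequivalent $\kappa$-Morse geodesic rays. Given $q$ and $m$, there are $m'$ and a bounded set $K$ such that the following hold.
\begin{enumerate}
\item Every $q$-quasi-geodesic with endpoints in $\calN(\alpha,m)$ lies in $\calN(\alpha,m')$.
\item Every geodesic from $\calN(\alpha,m)$ to $\calN(\beta,m)$ is divided by a point of $K$ into a segment in $\calN(\alpha,m')$ and a segment in $\calN(\beta,m')$. In particular, a geodesic line joins $[\alpha]$ to $[\beta]$.
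\end{enumerate}
\end{lemma}

\begin{proof}
For (1), redirect each end to a point of $\alpha$ nearest to that end. At an endpoint $x$ this discards a subpath of length $\lesssim\kappa(x)$, and the result is a $9q$-quasi-geodesic with endpoints on $\alpha$.

For (2), divide the geodesic at a point nearest to $\go$, redirect each half to $\go$, and apply (1). The dividing point lies in $K=\calN(\alpha,m')\cap\calN(\beta,m')$. If $K$ were unbounded, (1) would place all of $\beta$ in a $\kappa$-neighbourhood of $\alpha$.
\end{proof}

\begin{lemma}\label{lem:converge}
Let $\alpha_n,\alpha$ be $\kappa$-Morse geodesic rays with a common gauge. Suppose there is $m_0$ such that, for each $R$, we have $\alpha_n|_R\subset\calN(\alpha,m_0)$ for all large $n$. Then $[\alpha_n]\to[\alpha]$.
\end{lemma}

\begin{proof}
Let $\beta\in[\alpha_n]$ be a $q$-quasi-geodesic. Redirecting long initial segments of $\beta$ to $\alpha_n$ shows that $\beta\subset\calN(\alpha_n,m(3q))$. So there is $m'=m'(q)$ such that, for each $R$ and all large $n$, every such $\beta$ has $\beta|_R\subset\calN(\alpha,m')$. For fixed $r$, condition \eqref{eq:nbhd} concerns only a bounded set of constants. It therefore holds for large $n$, on taking $\kappa'$ to be a multiple of $\kappa$.
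\end{proof}

A family of \emph{blocks} in $X$ is a locally finite family of isometrically embedded subgraphs, each of which is the product of an infinite graph with a line.

\begin{lemma}\label{lem:blocks}
Fix a family of blocks, inequivalent $\kappa$-Morse geodesic rays $\alpha,\beta$, and $m>0$.
\begin{enumerate}
\item If $x,x'\in\calN(\alpha,m)$ lie in a common block, then $d(x,x')\lesssim\kappa(x)$. In particular, each block meets $\calN(\alpha,m)$ in a bounded set.
\item Only finitely many blocks meet both $\calN(\alpha,m)$ and $\calN(\beta,m)$.
\item Let $U$ be a finite union of blocks. Apart from a bounded set, $\calN(\alpha,m)$ lies in one component of $X\setminus U$. This component is a locally constant function of $[\alpha]\in\pka X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $l=d(x,x')$ and $R=\max(|x|,|x'|)\geq l/2$. One coordinate of $x$ and $x'$ differs by at least $l/2$. Starting from $x$, move the other coordinate a distance $2l$ to reach $x_1$, correct the first coordinate to reach $x_2$, and then go to $x'$. This is a $12$-quasi-geodesic, so all four points are within $O(\kappa(R))$ of $\alpha$. The triples $x,x_1,x_2$ and $x_1,x_2,x'$ lie in these orders on geodesics, and $d(x_1,x_2)\geq l/2$. Unless $l\lesssim\kappa(R)$, the four points therefore occur in order along $\alpha$, giving $l\geq 2l-O(\kappa(R))$. Hence $l\lesssim\kappa(R)$ in either case, and then $\kappa(R)\asymp\kappa(x)$.

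(2) Such a block meets the set $K$ of Lemma \ref{lem:basic}.

(3) The first assertion follows from (1). Let $[\alpha_n]\to[\alpha]$ with $\alpha_n$ geodesic. Suppose that, along a subsequence, $\alpha_n(t_n)$ lies in a fixed block $B$ and $t_n\to\infty$. Replace $\alpha_n[0,t_n]$ by a shortest path to $B$ followed by a geodesic in $B$. This gives uniform quasi-geodesics in $[\alpha_n]$. By \eqref{eq:nbhd}, $B$ then meets a $\kappa$-neighbourhood of $\alpha$ in an unbounded set, contrary to (1). So there is $R_0$ such that $\alpha_n[R_0,\infty)$ misses $U$ for large $n$. For a fixed large $R$, \eqref{eq:nbhd} puts $\alpha_n(R)$ in the component belonging to $\alpha$ once $n$ is large.
\end{proof}

Conclusions (1) and (2) are unaffected by a quasi-isometry or by passing to bounded neighbourhoods of the blocks.

\subsection{CAT(0) cube complexes}

Our cube complexes are uniformly locally finite, and $d$ is the combinatorial metric. We freely use the link condition, the Helly property and gate maps. The gate of one convex subcomplex in another is crossed by exactly the hyperplanes which cross both. By Dilworth's theorem, any $n$ hyperplanes crossed by a geodesic include $n/\dim X$ pairwise disjoint ones. Two hyperplanes are \emph{$c$-separated} if they are disjoint and at most $c$ hyperplanes cross both.

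We write $\partial_\infty X$ for the visual boundary. A CAT(0) ray from $\go$ is within Hausdorff distance $\dim X$ of a combinatorial geodesic ray, and the natural map $\pka X\to\partial_\infty X$ is a continuous injection; see \cite[Section 2]{IMZ}. The next lemma is a case of \cite[Theorem B]{MQZ}. We prove it because we need a uniform gauge.

\begin{lemma}\label{lem:gauge}
Suppose a combinatorial geodesic ray $\alpha$ crosses hyperplanes $h_1,h_2,\dots$ at times $t_1<t_2<\cdots$, and put $t_0=0$. If consecutive $h_i$ are $c$-separated and $t_{i+1}-t_i\leq c\kappa(t_i)$, then $\alpha$ is $\kappa$-Morse with a gauge depending only on $c$ and $\kappa$.
\end{lemma}

\begin{proof}
Let $\beta$ be a $q$-quasi-geodesic from $\alpha(s)$ to $\alpha(s')$. Keep the times $t_i\in(s,s')$ and add $s,s'$ to the list. Let $y_i$ be the first point of $\beta$ on $h_i$, or the corresponding endpoint of $\beta$, and put $D_i=d(y_i,\alpha(t_i))$. A hyperplane separating $y_i$ from $\alpha(t_i)$ separates $y_i$ from $y_{i+1}$, or separates $\alpha(t_i)$ from $\alpha(t_{i+1})$, or crosses both $h_i$ and $h_{i+1}$. Thus
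\[
D_i\leq d(y_i,y_{i+1})+2c\kappa(t_i).
\]
Call $i$ good if $D_i\leq(2c+2qc)\kappa(t_i)$. The first and last indices are good. If $i$ is not good, then $d(y_i,y_{i+1})\geq2q(t_{i+1}-t_i)$. So for consecutive good indices $a<b$, the length $l$ of $\beta$ between $y_a$ and $y_b$ satisfies
\[
2q(t_b-t_{a+1})\leq l\leq q(D_a+D_b+t_b-t_a)+q.
\]
It follows that $t_b-t_a\lesssim\kappa(t_b)$ and $l\lesssim\kappa(t_b)$, which proves the lemma.
\end{proof}

\section{Ladders and reflections}\label{sec:construction}

\subsection{The chamber}

There is a positive word of length $101^2$ in letters $g_1,\dots,g_{101}$ in which no two-letter subword is repeated. Cut from it disjoint subwords $w_0,\dots,w_{101}$ of length $100$. These are Nielsen reduced in the free group $F=\gen{g_i}$. Hence $\phi(g_i)=w_i$ defines an injective endomorphism of $F$, and $w_0\notin\phi(F)$.

Take further letters $x,z,u,v,y,\tau,t_1,\dots,t_{100}$, and abbreviate $s=xz$, $s'=uv$ and $T=t_1\cdots t_{100}$. Let $L^0$ be the group with relations
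\begin{gather}
y^2=[x,z]=[u,v]=[y,z]=[y,v]=[y,\tau]=1,\qquad u\tau=\tau x,\label{eq:squares}\\
sg_is^{-1}=w_i\quad(1\leq i\leq 101),\qquad s(s')^{-1}=w_0,\qquad \tau x^{-1}=T.\label{eq:long}
\end{gather}
In Cayley complexes, an involution is represented by a single unoriented edge, and repeated $2$-cells are identified. So \eqref{eq:squares} contributes squares.

Each cell from \eqref{eq:long} has a short side, with at most six vertices, and a long side with $100$ edges. From each vertex of the short side, endpoints included, draw three diagonals to the long side. Choose them noncrossing, ending at vertices which are at least four edges from each other and from the ends of the long side. The cell is now divided into polygons with at least five sides. We regard the diagonals as further generators. Finally, join the centre of every square and polygon to the midpoints of its sides. This gives a square complex $C^0$ in which each \emph{generator edge} has length $2$.

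The complex $C^0$ is CAT(0). Only the links of group elements need checking. The squares contribute a simple bipartite graph, with the letters $x,u,y$ on one side and $z,v,\tau$ on the other. The long sides contribute a disjoint bipartite graph, simple by the choice of the $w_i$, with some edges subdivided. The vertices of the short sides contribute paths of length $4$. So no cycle is shorter than $4$.

The subgroups
\[
A=\gen{x,y},\quad A'=\gen{u,y},\quad \gen{z,v,\tau},\quad P=\gen{x,z,u,v,y,\tau},\quad Q=\gen{x,z,u,v,y,F}
\]
correspond to full subgraphs of the link, where $Q$ includes the diagonals of its cells. Their Cayley complexes are therefore convex, and the first three are trees. We identify cosets with the corresponding subcomplexes.

\begin{lemma}\label{lem:parallel}
A path in $C^0$ parallel to a generator edge $e$ is obtained by pushing $e$ across a sequence of squares from \eqref{eq:squares}, and then possibly to the centre of a square or polygon.
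\end{lemma}

\begin{proof}
The two paths bound a product strip. One step along it takes a generator edge to a path through the centre of a square or polygon. In a polygon, the angle on the other side of this path is at least $3\pi/2$, so the strip cannot continue.
\end{proof}

Let $L=L^0*_Q(Q\times\Z)$. It acts geometrically on the CAT(0) cube complex $C$ obtained by gluing copies of $C^0$ and of $Q\times\mathbb R$ along the cosets of $Q$. The cosets of $Q\times\Z$ are convex, and they will be our blocks. Note that $L$ is the free product of $\gen{t_1,\dots,t_{99}}$ with the HNN extension of $Q\times\Z$ in which $\tau$ conjugates $A'$ to $A$. So the blocks are the vertices of a Bass--Serre tree for $L$.

\subsection{The ladder}

Call $y$, $g_i^{\pm1}$ and $t_i^{\pm1}$ \emph{mirror letters}, and the generator edges they label \emph{mirrors}. Let $R\leq L$ be the subgroup they generate. Put
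\[
a_j=x^jyx^{-j},\qquad \Omega_j=s^j(s')^{-j}=x^jz^jv^{-j}u^{-j},\qquad U_j=\Omega_0T\,\Omega_1T\cdots\Omega_{j-1}T.
\]
We have $\Omega_0=1$ and $\Omega_{j+1}=\phi(\Omega_j)w_0$ for $j\geq0$. In this way we regard $\Omega_j$ and $U_j$ as positive words in the mirror letters.

\begin{lemma}\label{lem:algebra}
Let $H=\gen{A,A',F}$ and $L_1=\gen{R,A}$.
\begin{enumerate}
\item $R$ is the free product of $\gen y$ with the free group on the $g_i$ and $t_i$.
\item $a_j=U_j^{-1}yU_j$ for $j\geq0$, and $L_1=R*_NA$, where $N=\gen{a_j:j\geq0}$.
\item $L=L_1*_H(Q\times\Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M=\gen{F,s}$ be the ascending HNN extension defined by $\phi$, with $s'=w_0^{-1}s$. The presentation of $Q$ gives
\[
Q=Q_0*_D(D\times\gen y),\qquad Q_0=\gen{x,z}*_{\gen s}M*_{\gen{s'}}\gen{u,v},\qquad D=\gen{z,v}.
\]
Let $\chi:Q_0\to\Z$ send $z,v$ to $1$ and $x,u,g_i$ to $0$. Both edge groups of $Q_0$ map isomorphically onto $\Z$, so
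\[
\ker\chi=\gen x*F_\infty*\gen u,\qquad F_\infty=M\cap\ker\chi\supset F.
\]
The group $D\cap\ker\chi$ is free on the elements $d_j=z^jv^{-j}=x^{-j}\Omega_ju^j$ with $j\neq0$. For $j>0$ we have $\Omega_j\in F\setminus\phi(F)$, and hence $\Omega_{-j}=s^{-j}\Omega_j^{-1}s^j\in F_\infty\setminus F$. In a reduced product of the $d_j^{\pm1}$, every factor $\Omega_j^{\pm1}$ survives as a syllable of the normal form in $\ker\chi$. Therefore $H_0=\gen x*F*\gen u$ meets $D$ in exactly $D'=\gen{d_j:j>0}$. The normal form theorem gives $H=H_0*_{D'}(D'\times\gen y)$, that is,
\[
H=\gen{x,u,y,g_i\mid y^2=1,\ a_j\Omega_j=\Omega_ju^jyu^{-j}\ (j>0)}.
\]
Since $\tau=Tx$ and $u=TxT^{-1}$, we have $L_1=\gen{H,\tau,t_i}$. As $H$ contains $A$ and $A'$, this is the free product of $\gen{t_1,\dots,t_{99}}$ with the HNN extension of $H$ by $\tau$. This proves (3). Eliminating $\tau$ and $u$ leaves
\[
L_1=\gen{x,y,g_i,t_i\mid y^2=1,\ a_j\Omega_jT=\Omega_jTa_{j+1}\ (j\geq0)}.
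\]
The listed relations are equivalent to $a_j=U_j^{-1}yU_j$. The $a_j$ generate a free product of groups of order two in $A$. So do the $U_j^{-1}yU_j$ in the abstract free product described in (1), because the $U_j$ are distinct positive words. Hence this is the presentation of an amalgam, which proves (1) and (2).
\end{proof}

The \emph{ladder} $\calL$ consists of two \emph{rails}, namely the paths labelled $\Omega_0T\Omega_1T\cdots$ from $\go=1$ and from $y$, together with the \emph{rungs} labelled $a_j$ from $U_j$ to $yU_j$. Its boundary $\partial\calL$, formed by the rails and the rung $a_0=y$, is an embedded line of mirrors. Let $\calL_j$ be the closed path formed by rungs $j$ and $j+1$ and the rails between them. Put
\[
A_j=U_jA,\qquad B_j=U_j(Q\times\Z),\qquad q_j=U_jx^j\in A_j.
\]
The ladder enters the block $B_j$ through the tree $A_j$. It leaves through the tree $A_j'=U_j\Omega_jA'$, which is joined to $A_{j+1}$ by a product strip of $\tau$-edges.

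\begin{lemma}\label{lem:ladder}
\leavevmode
\begin{enumerate}
\item $\operatorname{diam}\calL_j\lesssim j+1$ and $|q_j|\lesssim j^2$.
\item Boundedly many hyperplanes cross both $A_j$ and $A_{j+1}$.
\item For $p\in A_j$ and $p'\in A_{j+1}$, we have $d(p,p')\geq4j+2$ and $d(p,q_j)\leq d(p,p')+4$.
\end{enumerate}
\end{lemma}

\begin{proof}
A prefix of $\Omega_{j+1}$ equals $s\omega s^{-1}$, for a prefix $\omega$ of $\Omega_j$, followed by at most $100$ letters. So prefixes of $\Omega_j$ represent elements of length $O(j)$. Also $q_{j+1}=q_jz^jv^{-j}\tau$. This gives (1).

The $y$-edges at $q_j$ and $q_{j+1}$ are parallel. By Lemma \ref{lem:parallel}, applied in the convex subcomplex $U_jQ$, no $x$-edge of $A_j$ is parallel to a path in $A_j'$. So the gate of $A_{j+1}$ in $A_j$ is a subtree which contains the $y$-edge at $q_j$ and no whole $x$-edge. Its diameter is at most $4$, which gives (2) and the second inequality of (3).

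The convex tree $q_j\gen{z,v,\tau}$ meets $A_j$ only in $q_j$ and $A_{j+1}$ only in $q_{j+1}$. By the Helly property, its hyperplanes cross neither. Thus all $4j+2$ hyperplanes between $q_j$ and $q_{j+1}$ separate $A_j$ from $A_{j+1}$.
\end{proof}

\subsection{The group}

Take a new generator $r_a$ for each mirror letter $a$, and define
\[
G=\gen{L,\ r_a\mid r_a^2=[r_a,r_b]=1,\ \ r_aa=ar_{a^{-1}}}.
\]
Let $X$ be its Cayley complex, built from copies of $C$, the cubes spanned by the $r_a$, and the squares $r_aa=ar_{a^{-1}}$, again cubically subdivided. The link of a group element is obtained from its link in $C$ by adding a simplex on the $r_a$ and an edge from each $r_a$ to $a$. This is flag, so $X$ is CAT(0). The copies of $C$ are convex; we call them \emph{chambers}. We need two descriptions of $G$.

First, $G=W\rtimes L$. Here $W$ is the right-angled Coxeter group with a generator $r_e=gr_ag^{-1}$ for each mirror $e=[g,ga]$ of $C$, two generators commuting when their mirrors meet. The chambers are the $wC$ with $w\in W$. The chambers $C$ and $r_eC$ are joined by a single square, with opposite sides $e$ and $r_ee$, and the union of these three sets is convex. Killing $W$ gives a $1$-Lipschitz \emph{folding map} $X\to C$, and killing all generators of $W$ but $r_e$ folds $X$ onto the union just described. These maps shorten every path in the Cayley graph which leaves their images, so the images are convex in the Cayley graph as well. Each wall of $W$ determines two parallel \emph{reflection hyperplanes} in $X$.

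Second, $G=L*_RV$, where $V$ is given by the presentation of $G$ with $R$ in place of $L$. The group $V$ acts geometrically on a tree. The vertices of this tree are the cosets of the finite group generated by the $r_a$, and its edges are the translates of the pairs $\{e,r_ee\}$. In particular $V$ is virtually free. The group $W$ is a free product of copies of $W\cap V$, one for each coset of $R$, so it contains no $\Z^2$.

\subsection{Virtual specialness}

We use three known results.
\begin{enumerate}
\item[(a)] Cone off a uniformly locally finite CAT(0) cube complex over a locally finite family of convex subcomplexes. The result is hyperbolic if thick flat rectangles become uniformly bounded. It is fine if boundedly many hyperplanes cross any two members \cite[Theorems 1.4 and 1.7]{Gen}.
\item[(b)] A geometric action of a relatively hyperbolic group on a CAT(0) cube complex is virtually special if each peripheral subgroup acts cocompactly and virtually specially on a convex subcomplex \cite[Theorem 1.2]{OR}.
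\item[(c)] Given finitely many local isometries from compact cube complexes to a compact special one, there is a finite cover in which all their elevations are embedded and do not inter-osculate with hyperplanes \cite[Section 5]{She}.
\end{enumerate}

\begin{proposition}\label{prop:special}
The group $G$ is hyperbolic relative to $L$, and its action on $X$ is virtually special.
\end{proposition}

\begin{proof}
Map $P\to\Z/3\times\Z/2$ by counting the letters $\tau$ and $y$. The kernel acts freely on the unsubdivided complex of $P$. In the quotient, index edges by the $\Z/3$-coordinate of their initial vertex, give $u_i$ the label $x_{i+1}$, and drop the index on $y$. By inspection, the oriented edges at a vertex have distinct labels, and two of them span a square whenever their labels do so anywhere. So the quotient is special.

In $C^0$, the centre of a polygon is never interior to a flat rectangle. Hence a thick flat rectangle lies, apart from its outer layer, in a coset of $P$. By Lemma \ref{lem:parallel}, the two hyperplanes dual to a generator edge of one coset of $P$ cannot both cross another coset. Every geodesic of length $5$ in a coset crosses such a pair, so gates between distinct cosets have diameter at most $4$. By (a) and \cite{Bow}, $L^0$ is hyperbolic relative to $P$. By (b), it acts virtually specially on $C^0$.

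Apply (c) to the images of the cosets of $Q$ in a special quotient of $C^0$, and attach $Z\times S^1$ along each resulting elevation $Z$. This complex is special. It is the quotient of $C$ by the preimage of a finite index subgroup under the retraction $L\to L^0$.

Finally, $R$ is quasiconvex in the virtually free group $V$. If $1\neq w\in W\cap V$, then $R\cap wRw^{-1}$ centralizes $w$. It thus preserves the finite set of mirrors occurring in $w$, and so it is finite. Hence $V$ is hyperbolic relative to $R$ \cite{Bow}, and $G=L*_RV$ is hyperbolic relative to $L$ \cite[Theorem 0.1]{Dah}. Now apply (b) again.
\end{proof}

\section{A continuum above the threshold}\label{sec:above}

For $j\geq1$, let $\fh_j$ be the hyperplane dual to the last halves of the $\tau$-edges ending in $A_j$.

\begin{lemma}\label{lem:separated}
There is $k$ such that the following pairs are $k$-separated in $X$: the hyperplanes $\fh_j,\fh_{j+1}$, and any two disjoint reflection hyperplanes coming from different walls.
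\end{lemma}

\begin{proof}
In $C$, each of $A_j$ and $A_j'$ separates $\fh_j$ from $\fh_{j+1}$. So Lemma \ref{lem:ladder}(2) bounds the hyperplanes which cross $C$, $\fh_j$ and $\fh_{j+1}$. Suppose a hyperplane disjoint from $C$ crosses $\fh_j$ and $\fh_{j+1}$. Then so does one whose carrier meets $C$. That carrier meets $C$ in a single mirror, which $\fh_j$ and $\fh_{j+1}$ both cross by the Helly property. This contradicts Lemma \ref{lem:ladder}(3).

Reflections in crossing walls commute, and $W$ contains no $\Z^2$. So the walls which cross two given disjoint walls cross each other, and their number is bounded. A reflection hyperplane consists of copies of one mirror, joined through the cubes spanned by the $r_a$. Every geodesic of length $3$ in it therefore crosses another reflection hyperplane. Hence the gate between our two hyperplanes has bounded diameter.
\end{proof}

Let $\hat\calL\subset C$ be the convex hull of $\calL$. The \emph{level} of a vertex of $\hat\calL$ is the number of hyperplanes $\fh_j$ separating it from $\go$.

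\begin{lemma}\label{lem:level}
If $p,p'\in\hat\calL$ have level $n$, then $n^2\lesssim|p|$ and $d(p,p')\lesssim n+1$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{lem:ladder}(3). A hyperplane separating $p$ from $p'$ crosses some $\calL_j$, and $\calL_j$ lies between $\fh_j$ and $\fh_{j+2}$. If $j\leq n-3$, the hyperplane crosses $\fh_{n-1}$ and $\fh_n$. If $j\geq n+2$, it crosses $\fh_{n+1}$ and $\fh_{n+2}$. So all but $2k$ of these hyperplanes cross $\calL_{n-2}\cup\dots\cup\calL_{n+1}$, a set of diameter $\lesssim n+1$. Dilworth's theorem bounds their number as claimed.
\end{proof}

Let $W_0\leq W$ be generated by the $r_e$ with $e\subset\partial\calL$. Take the squares joining $e$ to $r_ee$ for $e\subset\partial\calL$, and the squares spanned by $r_e,r_{e'}$ for consecutive mirrors of $\partial\calL$. Let $Y$ be the union of the $W_0$-translates of these squares and of $\hat\calL$. It is connected and its links are full in those of $X$, so it is convex.

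\begin{proposition}\label{prop:uniform}
If $\sqrt t=O(\kappa(t))$, the combinatorial geodesic rays in $Y$ from $\go$ are $\kappa$-Morse in $X$ with a common gauge.
\end{proposition}

\begin{proof}
Let $\alpha$ be such a ray. Mark an edge of $\alpha$ if it is dual to a reflection hyperplane, or if it lies in a chamber $wC$ and is dual to some $w\fh_j$. A segment without marked edges either has length at most $2$, or lies in one chamber and folds to a segment of constant level in $\hat\calL$. Folding does not increase norms. So by Lemma \ref{lem:level}, the gap between marked edges near time $t$ is $\lesssim\sqrt{t}+1$.

There is a constant $n_0$ such that among the hyperplanes dual to any $n_0$ consecutive marked edges, some three are pairwise $k$-separated. Indeed, either three consecutive marked edges lie in one chamber, or at least $\lfloor n_0/3\rfloor$ are dual to reflection hyperplanes. In the second case Dilworth's theorem gives three disjoint ones from different walls. Lemma \ref{lem:separated} applies in both cases.

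Let $h^-,h,h^+$ be such a triple, in the order crossed. A hyperplane crossed after $h^+$ which meets $h$ must also cross $h^+$, so there are at most $k$ of these. Among the next $(k+1)n_0$ marked edges we can thus find a triple $\bar h^-,\bar h,\bar h^+$ with $\bar h^-$ disjoint from $h$. Then $\bar h^-$ separates $h$ from $\bar h$, so $h$ and $\bar h$ are $k$-separated. Repeating this gives a sequence as in Lemma \ref{lem:gauge}, with a constant independent of $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
By Proposition \ref{prop:uniform} and Lemma \ref{lem:converge}, the natural map $\partial_\infty Y\to\pka X$ is a continuous injection. It remains to find a nontrivial continuum in $\partial_\infty Y$.

Fill each $\calL_j$ with a disc to obtain an abstract half-strip $[0,1]\times[0,\infty)$ with boundary $\partial\calL$. Glue its $W_0$-translates using the squares above. This is the Davis construction \cite{Dav} for a half-plane with subdivided boundary. It is a noncompact simply connected surface without boundary, hence a plane, and its cell structure is locally finite. Its $1$-skeleton $\Sigma$ is therefore one-ended.

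The natural map $\Sigma\to Y$ is proper. So its limit set in $\partial_\infty Y$ is a nested intersection of compact connected subsets of $Y\cup\partial_\infty Y$, and is itself compact and connected. It contains both endpoints of an axis of any infinite order element of $W_0$.
\end{proof}

\section{Total disconnectedness below the threshold}\label{sec:below}

In this section we assume that $\sqrt t$ is not $O(\kappa(t))$. Call a subset of $X$ \emph{thin} if it does not accumulate on any $\kappa$-Morse point of $\partial_\infty X$. Blocks are thin, by convexity and Lemma \ref{lem:blocks}(1). Finite unions and bounded neighbourhoods of thin sets are thin.

For a $\Z/2$-valued function $f$ on $G$ or on $L$, let $\partial f$ be the set of generator edges whose endpoints have different values. We call $f$ a \emph{cut} if $\partial f$ is thin. A cut on $G$ is constant on the group elements in a small cone neighbourhood of any $\kappa$-Morse point. It therefore induces a locally constant function on the set of $\kappa$-Morse points of $\partial_\infty X$.

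\begin{lemma}\label{lem:cut}
For each mirror $e$ of $C$ there is a cut $f_e$ on $L$ such that $e$ is the only mirror in $\partial f_e$.
\end{lemma}

\begin{proof}
We may assume that $e$ lies in the Cayley tree of $R$. Start with the indicator function of one side of $e$ in $R$.

In any amalgam $V_1*_EV_2$, a function on $V_1$ extends as follows. The elements outside $V_1$ fall into branches, one for each coset $gE\subset V_1$. Give a whole branch the value at some point of its coset. The extension is constant on every other coset of $V_1$. It is constant on a coset of $V_2$ unless that coset meets $V_1$ in a set on which the function was nonconstant. We apply this to $R*_NA$ and then to $L_1*_H(Q\times\Z)$. The resulting function $f_e$ is constant on every coset of $R$ other than $R$, so $e$ is the only mirror in $\partial f_e$.

We next locate $\partial f_e$. Suppose $f_e$ is nonconstant on a coset of $A$. Then this coset contains points $\rho,\rho a_j\in R$ on opposite sides of $e$, for some $j\geq0$. The mirror path between them is labelled $U_j^{-1}yU_j$. So, with $g=\rho U_j^{-1}$, the coset is $gA_j$ and $e\subset g\calL_i$ for some $i\leq j$.

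Now $H$ is generated by $F$, $A$ and $A'=TAT^{-1}$. Hence, with finitely many exceptions near $e$, each block on which $f_e$ is nonconstant has the form
\begin{equation}\label{eq:bad}
gB_j,\qquad\text{where } e\subset g(\calL_i\cap\partial\calL)\text{ for some }i\leq j.
\end{equation}
Every generator of $L$ is a bounded word in the $t_i$ and the generators of $Q\times\Z$. It thus suffices to show that the union of the blocks \eqref{eq:bad} is thin.

Suppose instead that points of such blocks $g_nB_{j_n}$, with indices $i_n\leq j_n$, converge to a $\kappa$-Morse point. The blocks $g_nB_{i_n}$ pass uniformly close to $e$, so we may assume they coincide. The CAT(0) geodesics $b_n$ from a fixed point of this block to our points converge to a $\kappa$-Morse ray $b$. Each $b_n$ runs through $g_nB_{i_n},\dots,g_nB_{j_n}$ in order, staying within distance $2$ of them.

The ray $b$ spends only finite time near each block. By induction on $l$, it follows that $j_n\geq i_n+l$ for large $n$, and that $b_n$ reaches $g_nA_{i_n+l}$ in bounded time. Taking $l=2$ and using Lemma \ref{lem:ladder}(3), we see that $i_n$ is bounded. There are then finitely many possibilities for $g_n$, so we may assume $g_n=g$.

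Thus $b$ meets $gA_j$ for all large $j$, say at time $\sigma_j$, and stays near $gB_j$ until time $\sigma_{j+1}$. Lemmas \ref{lem:ladder} and \ref{lem:blocks}(1) give
\[
j\lesssim \sigma_{j+1}-\sigma_j\lesssim\kappa(\sigma_j),\qquad
\sigma_j\lesssim j^2+(\sigma_{j+1}-\sigma_j)\lesssim j^2+\kappa(\sigma_j).
\]
By sublinearity $\sigma_j\lesssim j^2$, and so $j\lesssim\kappa(j^2)$ for all large $j$. This contradicts our assumption on $\kappa$.
\end{proof}

\begin{lemma}\label{lem:extend}
Every cut $f$ on $L$ extends to a cut $\hat f$ on $G$ with
\[
\partial\hat f=\partial f\ \cup\bigcup_{e\in\partial f\text{ a mirror}}r_e\,\partial f_e.
\]
\end{lemma}

\begin{proof}
The right hand side meets every relator of $L$ evenly, since within each chamber it is a coboundary. It contains no $r_a$-edge, and its mirrors come in the pairs $\{e,r_ee\}$. So it also meets the remaining relators of $G$ evenly, and it equals $\partial\hat f$ for an extension $\hat f$ of $f$.

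To see that it is thin, take points $p_n\in r_{e_n}\partial f_{e_n}$ converging in $\partial_\infty X$. If some $e_n$ occurs infinitely often, the limit is not $\kappa$-Morse by Lemma \ref{lem:cut}. Otherwise $e_n\to\infty$. The geodesic $[\go,p_n]$ passes through $e_n$, so the limit is an accumulation point of $\partial f$.
\end{proof}

\begin{proposition}\label{prop:separate}
Any two distinct $\kappa$-Morse points receive different values from some cut on $G$.
\end{proposition}

\begin{proof}
Join them by a geodesic line $\gamma$ in the Cayley graph, using Lemma \ref{lem:basic}. It meets each chamber in a subpath. If it meets both $C$ and $r_eC$, then $e$ contains an endpoint of $\gamma\cap C$. So, after translating a suitable chamber to $C$, it suffices to find a cut $f$ on $L$ which distinguishes the two ends of $\gamma\cap C$, and such that no mirror in $\partial f$ contains an endpoint of $\gamma\cap C$. Indeed, $\gamma$ then meets $\partial\hat f$ only inside $C$.

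\emph{Case 1: $\gamma$ meets a chamber in a ray or a line.} By Lemma \ref{lem:blocks}, each infinite end of $\gamma\cap C$ determines an end of the Bass--Serre tree of blocks, and a line determines two different ends. Let $f$ be the indicator function of a half-tree which distinguishes the ends of $\gamma\cap C$. Then $\partial f$ lies near one edge space, hence near a block. If $\gamma\cap C$ is a ray, we choose this edge space far from its endpoint.

\emph{Case 2: $\gamma$ meets a chamber in a segment whose endpoints $p,p'$ are not joined by a path of at most two mirrors.} Let $f$ be the indicator function of $p$ and its neighbours along mirrors.

\emph{Case 3: neither of these occurs.} Here we argue directly. Replace each intersection of $\gamma$ with a chamber by a path of at most two mirrors. This gives a quasi-geodesic line in a coset of $V$. It has two different ends in the tree of $V$, so it crosses some edge of that tree an odd number of times. After a translation, this edge is a pair $\{e,r_ee\}$. These are the only mirrors in $\partial\hat f_e$, so $\hat f_e$ is the required cut.
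\end{proof}

Thus the $\kappa$-Morse points form a totally disconnected subset of $\partial_\infty X$. Since $\pka X$ injects continuously into this set, Theorem \ref{thm:main} is proved.

\begin{proof}[Proof of Corollaries \ref{cor:distinguish} and \ref{cor:graph}]
The Morse boundary $\partial_*G$ is $\sigma$-compact and injects continuously into $\partial_\infty X$ \cite{CS}. By Theorem \ref{thm:main} with $\kappa=1$, it is totally disconnected. By Proposition \ref{prop:special}, $G$ is acylindrically hyperbolic. So it has a stable free subgroup of rank two \cite{DGO,Sis}, and $\partial_*G$ contains a Cantor set.

For a group which is not hyperbolic, these three properties imply that the Morse boundary is the $\omega$-Cantor space \cite[Theorem 1.4]{CCS}. This is also the Morse boundary of $\Z^2*\Z$ \cite[Theorem 1.1]{CCS}. On the other hand, every $\pka(\Z^2*\Z)$ injects continuously into the space of ends of $\Z^2*\Z$, so it is totally disconnected. This proves Corollary \ref{cor:distinguish}.

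A stable subgroup of $G$ is hyperbolic and its boundary embeds in $\partial_*G$, so it is virtually free. Virtual specialness gives a factor system \cite{BHS}. By \cite[Theorem 1.1]{IMZ}, $\partial_{\sqrt t}G$ injects continuously into $\partial\Gamma$. Hence $\partial\Gamma$ is not totally disconnected, and $\Gamma$ is not a quasi-tree.
\end{proof}

\section{Prescribing the threshold}\label{sec:fp}

We now prove Theorem \ref{thm:fp}; the notation of Sections \ref{sec:construction}--\ref{sec:below} is no longer in force. The idea is to stretch a hyperbolic graph more and more towards infinity, and then to put each of its triangles in a block.

Let $\lambda(n)=\lceil\log_2(n+2)\rceil$ or $\lambda(n)=\lceil(n+1)^{\alpha/(1-\alpha)}\rceil$, according to $\kappa_0$. Then
\begin{equation}\label{eq:threshold}
\kappa_0=O(\kappa)\quad\Longleftrightarrow\quad\lambda(n)\lesssim\kappa(n\lambda(n)).
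\end{equation}

\subsection{The groups}

Let $S$ be the $2$-skeleton of a triangulated closed hyperbolic $(d+1)$-manifold. Let $\Theta$ be the $1$-skeleton of its universal cover, with graph metric $\rho$, so that $\partial\Theta=S^d$. If $\lambda(n)\gtrsim n$, let $\hat S$ be the universal cover of $S$. Otherwise $d=1$, and we let $\hat S$ be an infinite cyclic cover.

For a vertex $v$ of $\hat S$, let $n(v)$ be its distance from a base vertex, and put $\ell(v)=\lambda(n(v))$. We pull both functions back to $\Theta$. There is $a>0$ such that
\begin{equation}\label{eq:weights}
\ell(u)\lesssim(1+\rho(u,v))^a\,\ell(v),\qquad \sum_{i=0}^N\ell(u_i)\gtrsim N^{1/(a+1)}\ell(u_0)
\end{equation}
for all $u,v$ and all sequences with $\rho(u_i,u_{i+1})\leq5$. To see the second inequality, put $k=N^{1/(a+1)}$. If $n(u_0)\geq10k$, the first $k$ terms are $\asymp\ell(u_0)$. Otherwise $\ell(u_0)\lesssim k^a$, and the sum is at least $N$.

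Let $E$ be the group generated by the edges of $\hat S$, with the triangles as relators. It is the fundamental group of $\hat S$ with all its vertices identified. Its Cayley graph is thus a tree of copies of $\Theta$, called \emph{sheets}, glued at cut vertices. Give an edge $uv$ of a sheet the length $\ell(u)+\ell(v)$, and let $d_E$ be the resulting metric. The \emph{colour} of an edge is its image $c$ in $S$. Adjacent edges of one sheet have different colours, so the edges of colour $c$ freely generate a subgroup $N_c$.

In $\hat S$, the ball of radius $n$ has at most $e^{O(\lambda(n))}$ edges. So we can computably assign to the edges $e=uv$ of colour $c$ positive words $b_e$ in two letters $x_c,y_c$, none a prefix of another, with $|b_e|\leq c_0\min(\ell(u),\ell(v))$. Fix a large integer $M$. Embed $N_c$ in the free group $A_c=\gen{x_c,y_c}$ by
\[
e\mapsto b_e\,x_c^{k}\,\bar b_e,
\]
where $\bar b_e$ is $b_e$ written backwards and $k$ makes the total length $M(\ell(u)+\ell(v))$. Let $G_1$ be obtained from $E$ by amalgamating each $A_c$ along $N_c$. It is generated by the letters $x_c,y_c$ and is recursively presented.

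\begin{lemma}
The word metric of $G_1$ restricts on $E$ to a metric $\asymp d_E$.
\end{lemma}

\begin{proof}
For $g\in E$, let $\|g\|$ be the least freely reduced length of the word in the letters $x_c,y_c$ read along a path from $1$ to $g$. In a path without backtracking, consecutive edges $e,e'$ cancel at most $\min(|b_e|,|b_{e'}|)$ letters each, and none if their colours differ. As $M$ is large, deleting a loop shortens the reduced word. So minimizing paths are embedded, and $\|g\|\asymp d_E(1,g)$.

If $g\in N_c$, an embedded path from $1$ to $g$ arises from the path of colour $c$ by replacing some edges $uv$ with detours inside their sheets. Each detour adds $\gtrsim M\ell(u)$ letters and creates $\lesssim c_0\ell(u)$ cancellations. Hence $\|g\|$ is the word length of $g$ in $A_c$.

Now write $g\in E$ as a product of elements of $E$ and of the $A_c$, weighted by $\|\cdot\|$ and by word length respectively. By the normal form theorem, the product reduces to a single factor by merging neighbours and moving factors across edge groups. Neither operation increases the total weight. So the word length of $g$ in $G_1$ is at least $\|g\|$, and the reverse inequality is clear.
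\end{proof}

By \cite[Theorem 3]{Ols}, every finitely generated recursively presented group is an undistorted subgroup of a finitely presented group. Choose such a group $Q\geq G_1$. For each triangle $\sigma$ of $S$, let $H_\sigma=\gen{A_c:c\subset\sigma}\leq G_1$ and let $Q_\sigma$ be a copy of $Q$. Define $G$ by amalgamating each $Q_\sigma\times\Z$ to $G_1$ along $H_\sigma$.

Every relator of $G_1$ is a relation of some $H_\sigma$. So $G$ is obtained from the free product of the groups $Q_\sigma\times\Z$ by identifying the copies of the letters $x_c,y_c$, and it is finitely presented. We generate $G$ by the $\Z$ factors and by the copies of one finite generating set of $Q$ containing these letters. Identifying all copies of $Q$ and killing the other $\Z$ factors gives a $1$-Lipschitz retraction $G\to Q_\sigma\times\Z$. It follows that the cosets of the $Q_\sigma\times\Z$ form a family of blocks, and that $G_1$ and $(E,d_E)$ are undistorted in $G$.

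\subsection{Connected sets lie in sheets}\label{sec:descent}

We pass from $G$ to $G_1$, then to $E$, then to a sheet. At each stage we have a set $V$, a tree $\calT$, a map $\pi:V\to\calT$, and a subset $Z_\eps\subset V$ for each edge $\eps$ of $\calT$:
\begin{itemize}
\item $V=G$ with its Bass--Serre tree, $\pi(g)=gG_1$, and $Z_\eps$ a coset of some $H_\sigma$;
\item $V=G_1$ with its Bass--Serre tree, $\pi(g)=gE$, and $Z_\eps$ a coset of some $N_c$;
\item $V=E$ with the bipartite tree of vertices and sheets, $\pi(g)=g$, and $Z_\eps$ a vertex.
\end{itemize}
We use the same structures on translates. Each $Z_\eps$ lies in at least one block and in finitely many. In all three cases:
\begin{itemize}
\item[$(*)$] If a block contains $g,g'\in V$ and $\eps$ separates $\pi(g)$ from $\pi(g')$, then the block contains $Z_\eps$, and $d(g,Z_\eps)\lesssim d(g,g')$.
\end{itemize}
For the first assertion, use normal forms: a block meets $G_1$ in a coset of $\gen{A_c:c\subset\sigma}$ and meets $E$ in a coset of $\gen{N_c:c\subset\sigma}$, when it meets them at all. For the second, every path in $V$ from $g$ to $g'$ meets $Z_\eps$, and $V$ is undistorted. We also see that a block meets a sheet in at most one triangle.

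A vertex $t$ of $\calT$ corresponds to a set $V_t$, which either lies in a block or is a translate of the set at the next stage. In the second case, retract $V$ onto $V_t$ by sending everything beyond an edge $\eps$ at $t$ to a chosen point of $Z_\eps$. Composing, we obtain a retraction $p$ of $G$ onto the set at each stage. By $(*)$:
\begin{itemize}
\item[$(**)$] For every block $B$, the set $p(B)$ is a point or is contained in $B$.
\end{itemize}

A \emph{chain} for $[\alpha]\in\pka G$ is a sequence $g_i\to\infty$ in some $\calN(\alpha,m)$ whose consecutive terms lie in a common block. By Lemma \ref{lem:blocks}(1), $d(g_i,g_{i+1})\lesssim\kappa(g_i)$.

\begin{proposition}\label{prop:descent}
If $\calC\subset\pka G$ is connected and has more than one point, then some translate of a sheet contains a chain for every point of $\calC$.
\end{proposition}

\begin{proof}
Geodesic rays give chains in $G$. Suppose $V$ contains a chain for every point of $\calC$; we show that some $V_t$ does too. A block contains no chain, so three applications of this prove the proposition.

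An edge $\eps$ divides $G$ into two parts, according to the side containing $\pi(p(g))$. By $(*)$ and $(**)$, every edge of the Cayley graph between the parts lies in one of the finitely many blocks containing $Z_\eps$. By Lemma \ref{lem:blocks}(3), each chain is eventually on one side of $\eps$, and this side is the same for all points of $\calC$. Orient $\eps$ towards it. These orientations point to an end or to a vertex of $\calT$.

Suppose they point to the end of a ray $\eps_1,\eps_2,\dots$, and take distinct $[\alpha],[\beta]\in\calC$. Every tail of either chain crosses $\eps_i$ for all large $i$. By $(*)$, there is $m$ such that $Z_{\eps_i}$ meets both $\calN(\alpha,m)$ and $\calN(\beta,m)$, at points whose norms tend to infinity. This contradicts parts (1) and (2) of Lemma \ref{lem:blocks}.

So they point to a vertex $t$. In any of our chains, infinitely many pairs $g_i,g_{i+1}$ do not lie beyond a common edge at $t$. Keep only these pairs. If a member of such a pair lies beyond an edge $\eps$ at $t$, replace it by a nearest point of $Z_\eps$. By $(*)$, the result is a chain in $V_t$.
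\end{proof}

\subsection{The boundary of a sheet}

Fix a translate of a sheet, identify it with $\Theta$, and let $p:G\to\Theta$ be the retraction. By $(**)$, points of one block have equal or adjacent images. Put $w(g)=\ell(pg)+d(g,pg)$.

\begin{lemma}\label{lem:contract}
If $\rho(pg,pg')\geq5$, then $d(g,g')\gtrsim w(g)$.
\end{lemma}

\begin{proof}
Let $g_1,g_1'$ be the first and last points in $G_1$ of a geodesic from $g$ to $g'$. Let $g_2,g_2'$ be the first and last points in $E$ of a $G_1$-geodesic between these. Each replacement moves the images under $p$ by at most $1$, so $pg_2\neq pg_2'$. A $d_E$-geodesic from $g_2$ to $g_2'$ must then contain an edge of $\Theta$ at $pg_2$. All three geodesics have length $\lesssim d(g,g')$, so $\ell(pg_2)+d(g,pg_2)\lesssim d(g,g')$. Finally $\rho(pg,pg_2)\leq2$.
\end{proof}

\begin{lemma}\label{lem:shadow}
Let $\gamma$ be a $q$-quasi-geodesic whose endpoints satisfy $w\leq K\,\ell\circ p$. Then $w\lesssim\ell\circ p$ on $\gamma$, and $p(\gamma)$ is at bounded Hausdorff distance from a geodesic of $(\Theta,\rho)$ with the same endpoints. The constants depend only on $q$ and $K$.
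\end{lemma}

\begin{proof}
Given a path $\eta$ from $g$ to $g'$, define \emph{marks} $g_0=g,g_1,\dots,g_N$ by letting $g_{i+1}$ be the first later vertex with $\rho(pg_i,pg_{i+1})=5$. By Lemma \ref{lem:contract},
\begin{equation}\label{eq:marks}
|\eta|\gtrsim\sum_{i<N}w(g_i),\qquad d(pg,pg')\lesssim\sum_{i\leq N}\ell(pg_i).
\end{equation}
Suppose $\eta\subset\gamma$ and $w>K\,\ell\circ p$ at its interior vertices. Then \eqref{eq:marks} gives $d(g,g')\lesssim w(g)+w(g')+|\eta|/K$, with a constant independent of $K$. We may assume that $K$ is large compared with $q$, and so
\begin{equation}\label{eq:excursion}
|\eta|\lesssim w(g)+w(g').
\end{equation}
If $\eta$ is maximal and $\ell(pg)\geq\ell(pg')$, this says that $|\eta|\lesssim\ell(pg)$. By \eqref{eq:marks} and \eqref{eq:weights}, $\eta$ has boundedly many marks. Hence $p(\eta)$ is bounded and $w\lesssim\ell\circ p$ on $\eta$. This proves the first assertion.

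Now take marks $g_i,g_j$ of $\gamma$ with $i<j$, and let $r=\rho(pg_i,pg_j)$. The first assertion, \eqref{eq:weights} and \eqref{eq:marks} give
\[
(j-i)^{1/(a+1)}\ell(pg_i)\lesssim d(g_i,g_j)+1\lesssim(1+r)^{a+1}\ell(pg_i).
\]
So along the path through the $pg_i$, length is bounded by a polynomial in distance. The proof of the Morse lemma in \cite[III.H.1.7]{BH} applies to such paths unchanged, since it only compares this bound with the exponential length of a detour.
\end{proof}

Apply the lemma to a geodesic of $G$ joining the ends of a geodesic $v_0,\dots,v_i$ of $\Theta$, where $i\geq1$. With \eqref{eq:marks} and \eqref{eq:weights} we obtain
\begin{equation}\label{eq:distance}
d(v_0,v_i)\asymp l_i:=\ell(v_0)+\dots+\ell(v_i),\qquad \ell(v_i)\lesssim i^{-1/(a+1)}\,l_i.
\end{equation}
From now on $v_0=p(\go)$. Say that a ray $\beta$ \emph{shadows} $\xi\in\partial\Theta$ if $w\lesssim\ell\circ p$ on $\beta$ and $p(\beta)$ is at finite Hausdorff distance from a geodesic ray $v_0,v_1,\dots$ to $\xi$. Each $v_i$ is then within $O(\ell(v_i))$ of $\beta$, and each point of $\beta$ is that close to some $v_i$. By \eqref{eq:distance}, two shadowing quasi-geodesic rays are equivalent exactly when they shadow the same point.

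Every $\xi$ is shadowed by a geodesic ray $\alpha_\xi$, obtained as a limit of geodesics $[\go,v_i]$. Conversely, let $\alpha$ be a $\kappa$-Morse geodesic ray with a chain in $\Theta$. Lemma \ref{lem:contract} implies $w(g)\lesssim d(g,v)+\ell(v)$ for all $v\in\Theta$, so $\liminf w(\alpha(t))/t=0$. By \eqref{eq:excursion}, $w\leq K\,\ell\circ p$ at arbitrarily late points of $\alpha$. Hence $\alpha$ shadows a point of $\partial\Theta$. In both cases the constants depend only on the sheet.

\begin{proof}[Proof of Theorem \ref{thm:fp}]
Suppose first that $\kappa_0=O(\kappa)$. Since $n(\cdot)$ is $1$-Lipschitz, $l_i\gtrsim n(v_i)\ell(v_i)$. So \eqref{eq:threshold} and \eqref{eq:distance} give $\ell(v)\lesssim\kappa(v)$ throughout the sheet. By Lemma \ref{lem:shadow}, the rays $\alpha_\xi$ are $\kappa$-Morse with a common gauge. By Lemma \ref{lem:converge}, the injection $\xi\mapsto[\alpha_\xi]$ is continuous, so it embeds $S^d$ in $\pka G$. By Proposition \ref{prop:descent}, every nontrivial component lies in one of these spheres, and hence equals it.

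Now suppose that $\pka G$ contains a connected set $\calC$ with more than one point. We must show that $\kappa_0=O(\kappa)$. Take the sheet given by Proposition \ref{prop:descent}, and send each point of $\calC$ to the point of $\partial\Theta$ which it shadows. This map is injective. It is also continuous: if $[\alpha_n]\to[\alpha]$ and the shadowed points converge to $\xi$, then a subsequence of the geodesics $\alpha_n$ converges to a ray which shadows $\xi$ and is equivalent to $\alpha$ by \eqref{eq:nbhd}.

Call $\xi$ \emph{escaping} if $\liminf n(v_i)/i>0$. If $\hat S$ is the universal cover, every point is escaping. If $\hat S$ is a cyclic cover, the endpoints of axes with nonzero image in $\Z$ are escaping, and they are dense in the circle $\partial\Theta$. In either case, some $[\alpha]\in\calC$ shadows an escaping point.

We claim that $\ell(v_i)\lesssim\kappa(l_i)$ along the corresponding ray. Delete consecutive repetitions from a chain for $[\alpha]$ to get an edge path $(u_j)$ in $\Theta$. Then $\ell(u_j)\lesssim d(u_j,u_{j+1})\lesssim\kappa(u_j)$. For large $i$, choose $u_j$ whose norm is within $O(\kappa(v_i))$ of $|v_i|$. Comparing both points with $\alpha$ gives $d(u_j,v_i)\lesssim\ell(v_i)+\kappa(v_i)$. If $\ell(v_i)\geq\kappa(v_i)$, then \eqref{eq:weights} bounds $\rho(u_j,v_i)$, so $\ell(v_i)\lesssim\ell(u_j)\lesssim\kappa(v_i)$. This proves the claim.

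For large $n$, let $i$ be the first index with $n(v_i)=n$. Since the ray is escaping, $i\lesssim n$ and $l_i\lesssim n\lambda(n)$. The claim gives $\lambda(n)\lesssim\kappa(n\lambda(n))$, and \eqref{eq:threshold} finishes the proof.
\end{proof}

\section{A remark on other thresholds for cubulated groups}\label{sec:remark}

The groups of Theorem \ref{thm:fp} come from a Higman embedding, and we do not claim that they are CAT(0). The cubical construction yields only the threshold $\sqrt t$, because the rungs of its ladder grow by a fixed amount at each step. Since $\log t$ is the function associated with random walks on relatively hyperbolic groups \cite{QRT}, the following case is of particular interest.

\begin{question}
Is there a virtually compact special group whose Morse boundary is totally disconnected, but whose $\log t$-Morse boundary is not?
\end{question}

\end{document}
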